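\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\wi}{\widehat}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}_1}

\title[Fano 4-folds with $\delta=2$]{Classification of Fano 4-folds with Lefschetz defect 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\calclayout

\begin{document}
\maketitle

\section{Introduction}
\noindent Smooth complex Fano varieties are classified in dimension at most $3$, while in dimension $4$ complete lists exist only under additional assumptions. An effective assumption is the presence of a divisor whose curves span few numerical classes. For a prime divisor $D$ in a smooth projective variety $X$, let $\delta(D)$ be the codimension in $\N(X)$ of the subspace $\N(D,X)$ spanned by the curves in $D$. The \emph{Lefschetz defect} $\delta_X$, introduced in \cite{codim}, is the maximum of the numbers $\delta(D)$.

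A Fano $4$-fold with $\delta_X\geq 4$ is a product of surfaces \cite{codim}. Casagrande and Romano \cite{CR} found the six families with $\delta_X=3$ and $\rho_X=5$, and together with Secci \cite{CRS} they completed the case $\delta_X=3$, which consists of $19$ families. For $\delta_X=2$ one has $3\leq\rho_X\leq 6$ \cite[Th.~6.1]{CS}, and there are $28$ families with $\rho_X=3$ \cite{CD,secci}. Casagrande \cite{codimtwo,delta2} proved that after some flips $X$ has a conic bundle of relative Picard number $2$, and Pastorino \cite{pas} enumerated the $4$-folds given by the construction of \cite{CD}.

In this paper we classify Fano $4$-folds with $\delta_X=2$, with no assumption on the Picard number. To state the result we need two constructions and five more families.

\begin{example}[Construction A]\label{eA}
Let $A$ be a smooth irreducible surface in a smooth projective $3$-fold $Y$, and write $A\sim L_1+L_2$. Let $X'$ be the blow-up of $\pr_Y(\ol\oplus L_1)$ along the copy of $A$ in the section with normal bundle $L_1$. Then $X'\to Y$ has disjoint sections $G_1,G_2$ with normal bundles $-L_1,-L_2$, and the construction is symmetric in $L_1,L_2$. If $-K_Y$, $-K_Y-L_1$, $-K_Y-L_2$ are ample, then $X=X'$ is Fano, and is called a \emph{Casagrande--Druel $4$-fold}. For the $13$ data in Table \ref{tA}, $Y$ is not Fano, and $X'$ is the flip of a Fano $4$-fold $X$.
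\end{example}

\begin{example}[Construction D]\label{eD}
Let $Y\to T$ be a $\pr^1$-bundle over a surface, and $A\subset Y$ a smooth irreducible surface. Let $X'$ be the blow-up of $Y\times_TY$ along the copy of $A$ in the diagonal. Table \ref{tD} contains $24$ data. For $23$ of them $X=X'$ is Fano, and for the last one $X'$ is the flip of a Fano $4$-fold $X$.
\end{example}

\begin{example}\label{eS}
Below $h$ is the class of a line in $\pr^2$, and $\eta$ is the tautological class.
\begin{enumerate}[$(a)$]
\item (\cite{delta2}) In $Y=\Bl_q\pr^3$ let $B$ be the exceptional plane and $H$ the hyperplane class. The equations of a quadric not containing $q$ and of $B$ give a subbundle $\ol\subset\ol(2H)\oplus\ol(B)$, hence a section of $\pr_Y(\ol(2H)\oplus\ol(B))$. Let $X$ be the blow-up along the copy, in this section, of a smooth $A\in|4H|$.
\item Set $(T,N_1,N_2)=(\pr^2,h,h)$ and $Z=\pr_T(\ol\oplus N_1\oplus N_2)$, with coordinates $z\in H^0(\eta)$ and $x_i\in H^0(\eta-N_i)$. Choose $a_i\in H^0(T,2N_i)$ defining smooth curves. Let $X$ be the blow-up of $Z$ along the disjoint surfaces $\{x_2=z^2-a_1x_1^2=0\}$ and $\{x_1=z^2-a_2x_2^2=0\}$.
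\item The same as $(b)$, with $T=\pr^1\times\pr^1$ and $N_1,N_2$ the two rulings.
\item $X$ is a smooth member of $|3\eta-3h|$ in $\pr_{\pr^2}(\ol\oplus\ol(1)^{\oplus2}\oplus\ol(3))$.
\item $X=\pr^1\times Z$, with $Z\subset(\pr^1)^4$ a smooth divisor of degree $(1,1,1,1)$.
\end{enumerate}
\end{example}

\begin{thm}\label{main}
There are exactly $217$ deformation families of Fano $4$-folds $X$ with $\delta_X=2$. They are the following:
$$\begin{array}{|l|c|c|c|c|}\hline
&\rho_X=3&\rho_X=4&\rho_X=5&\rho_X=6\\ \hline
\text{Casagrande--Druel, see \S\ref{count}}&28&95&51&1\\
\text{Construction A with a flip, Table \ref{tA}}&0&6&7&0\\
\text{Construction D, Table \ref{tD}}&0&13&11&0\\
\text{Example \ref{eS}}&0&3&2&0\\ \hline
\text{total}&28&117&71&1\\ \hline
\end{array}$$
The only one with $\rho_X=6$ is $\Bl_2\pr^2\times\Bl_2\pr^2$, where $\Bl_2\pr^2$ is the blow-up of $\pr^2$ in two points.
\end{thm}

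The last assertion settles a case left open in \cite[\S6]{CS}. Adding the $19$ families with $\delta_X=3$, and the $40$ products of del Pezzo surfaces with a factor of Picard number at least $5$, we obtain the following.

\begin{corollary}
There are exactly $276$ families of Fano $4$-folds with $\delta_X\geq2$, and $77$ of them have $\rho_X=5$. In every other Fano $4$-fold, each prime divisor $D$ has $\rho_D\geq\rho_X-1$.
\end{corollary}

Let us compare with earlier work. The toric families are in \cite{bat}, the products come from \cite{MM}, and several examples with $\delta_X=2$ are in \cite[\S7]{CS}. Construction D is a special case of Construction B of \cite{pas}. For Casagrande--Druel $4$-folds with $\rho_X=4,5$, the numbers given in \cite{pas} are $94$ and $50$. Ours are larger by one, so we redo this count in \S\ref{count}. From the preprint \cite{delta2} we use only Theorem \ref{factorization} below. We do not use its Theorem 1.4, whose list of del Pezzo fibrations contains those of Example \ref{eS}$(a)$--$(c)$, but not the fibration in cubic surfaces of Example \ref{eS}$(d)$.

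Our strategy is as follows. We start from Casagrande's conic bundle $X'\to Y$. Its discriminant has a component that is positive only on rational curves of anticanonical degree at least $2$, and this restricts $Y$ severely. We then locate a divisor $D$ with $\delta(D)=2$ with respect to the conic bundle, and obtain either a section or a del Pezzo fibration. The fibration is studied through its different factorizations, as in \cite{CR,CRS}. The section defines an extension of line bundles on $Y$. A split extension gives Construction A, and we determine all non-split ones.

\subsection*{Notations}
We work over $\C$, write line bundles additively, and often omit pullbacks. The \emph{degree} of a curve is its anticanonical degree. An SQM is a small $\mathbb{Q}$-factorial modification. On $\F_1$, $u$ is the ruling, $\ep$ the $(-1)$-curve, and $h=u+\ep$. On $\F_0=\pr^1\times\pr^1$ the rulings are $u,v$.

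Fano $3$-folds are numbered as in \cite{MM}, and we use Mori's types for extremal rays of smooth $3$-folds, see \cite{MM2}. Type $E_1$ is the blow-up of a curve, and $C_1$ is a non-smooth conic bundle. For $\rho\geq2$ the rays of length at least $2$ are $E_2$ (blow-up of a smooth point), $C_2$ ($\pr^1$-bundle), $D_2$ (quadric fibration) and $D_3$ ($\pr^2$-bundle).

\section{Proof of the main result}
\subsection{Preliminaries}
Let $X$ be a Fano $4$-fold and $X'$ an SQM of $X$. By \cite[Rem.~3.6]{eff}, $X'$ is smooth. It is obtained by blowing up disjoint planes with normal bundle $\ol(-1)^{\oplus2}$, and contracting the exceptional divisors onto disjoint \emph{exceptional lines}. These have normal bundle $\ol(-1)^{\oplus3}$ and degree $-1$. Comparing canonical classes, every other irreducible curve $C\subset X'$ satisfies
\begin{equation}\label{deg}
-K_{X'}\cdot C\geq 1+n(C),
\end{equation}
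where $n(C)$ counts, with multiplicity, the intersections of $C$ with exceptional lines. In particular curves of degree $1$ avoid the exceptional lines.

Let $D\subset X$ be a prime divisor with transform $D'\subset X'$. If $D$ meets one of the planes, it contains a curve of that plane. Hence a class numerically trivial on $D$ is numerically trivial on $D'$, and $\delta(D)\leq\delta(D')$. Equality holds if $D'$ contains every exceptional line that it meets.

\begin{thm}[\cite{delta2}, Th.~1.3]\label{factorization}
Let $X$ be a Fano $4$-fold with $\delta_X=2$. There are an SQM $X'$ of $X$ and a conic bundle $f\colon X'\to Y$, with $Y$ smooth and $\rho_X-\rho_Y=2$, which factors as the blow-up of a smooth irreducible surface $S$ in a smooth $4$-fold $P$, followed by a conic bundle $P\to Y$. The latter is smooth over the image $A$ of $S$, and $S$ is a section over $A$.
\end{thm}

We call any such $f$ a \emph{model} of $X$. Let $\Delta$ be the discriminant of $P\to Y$, so that $A\cap\Delta=\emptyset$. We have $f^*A=E+\wi E$, where $E$ is the exceptional divisor over $S$. Both $E$ and $\wi E$ are $\pr^1$-bundles over $A$, with fibers $e,\hat e$ of degree $1$. Contracting $\wi E$ gives a second factorization $X'\to\wi P\to Y$, with center $\wi S$. Set $\Sigma:=E\cap\wi E\cong A$, and let $\nu,\hat\nu$ be its normal bundles in $E,\wi E$. Then
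$$\nu+\hat\nu=A_{|A},\qquad K_{X'|\Sigma}=K_{Y|A}.$$

\begin{lemma}\label{curves}
\begin{enumerate}[$(a)$]
\item $f$ embeds the union of the exceptional lines in $Y\smallsetminus(A\cup\Delta)$. Their images, called \emph{special curves}, have degree $\geq0$. One of degree $0$, called a \emph{flopping curve}, has normal bundle $\ol(-1)^{\oplus2}$ and preimage $\F_1$.
\item $-K_{Y|A}$ is ample. For a rational curve $C\subset A$, both $\nu\cdot C$ and $\hat\nu\cdot C$ are at most $-2K_Y\cdot C-2$.
\item A non-special rational curve $C\not\subset\Delta$ has positive degree. A rational curve with $A\cdot C>0$ has degree $\geq2$.
\item Let $\Delta=\emptyset$. A non-special rational curve $c$ of degree $1$ avoids the special curves, and $X'$ restricts to $\F_0$ over it if $c\not\subset A$. A surface swept out by such curves avoids the flopping curves.
\end{enumerate}
\end{lemma}
\begin{proof}
The embedding in $(a)$ follows from \eqref{deg} applied to the fibers. For an exceptional line $\ell$, the subbundle $T_{X'/Y|\ell}\subset\ol(-1)^{\oplus3}$ has degree $-1+K_Y\cdot f(\ell)\leq-1$, and the quotient is the normal bundle of $f(\ell)$. This gives $(a)$.

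The divisor $-K_{X'}$ is ample on $E$. Over the normalization of $C\subset A$, it is the tautological class of an ample rank $2$ bundle of degree $-2K_Y\cdot C-\nu\cdot C$. The same holds for $\wi E$, whence $(b)$.

For a rational $C\not\subset A\cup\Delta$, pull back $X'$ to the normalization of $C$ and take the minimal resolution. A section $s$ has degree at most $-K_Y\cdot C+s^2$ in $X'$. There is one with $s^2\leq0$. There is one with $s^2<0$ unless the surface is $\F_0$, in particular if $C$ meets $A$. Together with $(b)$ this gives $(c)$. It also gives $(d)$, because $\F_0$ over $c$ is covered by curves of degree $1$. Finally, a limit of curves $c$ is connected, so it has no flopping component.
\end{proof}

The $3$-fold $Y$ is of Fano type by \cite[Lemma 2.8]{PS}. We run an MMP for the negative of a prime divisor, as in \cite[\S2]{codim}.

\begin{lemma}\label{mmp}
Let $B\subset Y$ be a prime divisor disjoint from $\Delta$, with $B\cdot C\leq0$ for all rational curves of degree $\leq1$; for instance $B=A$. Then $Y$ is the blow-up of a smooth $3$-fold $Y_0$ at $m\geq0$ distinct points $p_j$ of the image $B_0$ of $B$. Moreover $Y_0$ has a $B_0$-positive ray of type $C_2$, $D_2$ or $D_3$, or is Fano with $\rho=1$ and index $\geq2$.

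We have $\delta(B)\leq1$. If $\delta(B)=1$, the ray has type $C_2$ and its contraction is finite on $B_0$.
\end{lemma}
\begin{proof}
A $B$-positive extremal ray has length $\geq2$. If it is birational, it has type $E_2$. Its plane meets $B$ in a curve, and therefore avoids $\Delta$. We contract it to a point $p$. By Lemma \ref{curves}, rational curves through $p$ have degree $\geq2$, with equality for finitely many. So the hypothesis persists, and later planes avoid $p$. We end with a ray of fiber type. Index $1$ is excluded by the existence of lines.

The contracted rays lie in $\N(B,Y)$, so $\delta(B)=\delta(B_0)$. As $B_0$ dominates the base of the last contraction, $\delta(B_0)\leq1$, and equality forces this contraction to be finite on $B_0$.
\end{proof}

Suppose that $\Delta=\emptyset$. Then $-K_Y$ is nef and big, and vanishes only on the flopping curves. By Lemma \ref{mmp} the Brauer group of $Y$ is trivial, so $P$ and $\wi P$ are projectivized vector bundles.

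\emph{Every projective flop of $Y$ is the base of a model, with the same $A$.} Indeed, over a flopping curve the bundle defining $P$ is $\ol\oplus\ol(1)$ up to twist. Since the conormal bundle is $\ol(1)^{\oplus2}$, the splitting extends to an analytic neighbourhood, so the bundle extends across the flop.

If $Y_0$ in Lemma \ref{mmp} is a $\pr^1$-bundle over $T_0$, then flopping the fibers through the $p_j$ turns $Y$ into a $\pr^1$-bundle over a blow-up of $T_0$. We always denote a $\pr^1$-bundle structure by $\xi\colon Y\to T$, and its fiber by $\ph$. Thus \emph{if $\delta(A)=1$, after a flop there is a $\xi$ which is finite on $A$.}

The surface $T$ is del Pezzo, because $-4K_T\equiv\xi_*(K_Y^2)$. Over a $(-1)$-curve of $T$, $Y$ is either $\F_0$, ruled by curves of degree $1$, or $\F_1$, containing a flopping curve. We call the $(-1)$-curve \emph{even} or \emph{odd} accordingly. Over a curve in a ruling of $T$, $Y$ is $\F_0$ or $\F_1$, unless it is $\F_2$ and contains a flopping curve.

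\begin{lemma}\label{large}
Let $\Delta=\emptyset$ and $\rho_T\geq3$. Either $Y=\pr^1\times T$ and $A=\{pt\}\times T$, or all $(-1)$-curves are odd, all curves in $Y$ have even degree, and $A$ is proportional to $-K_Y$.
\end{lemma}
\begin{proof}
The union of the $(-1)$-curves is connected, and they generate $H_2(T,\mathbb Z)$. By Lemma \ref{curves}$(d)$ they all have the same parity. If they are odd, then $\ph$ and the flopping curves generate $H_2(Y,\mathbb Z)$, and we have the second case.

If they are even, there is no flopping curve. So $Y$ is Fano, and $Y=\pr^1\times T$ by \cite{MM2}. The divisor $A$ is non-positive on the $(-1)$-curves of $\{pt\}\times T$, hence $A=\{pt\}\times T$.
\end{proof}

\begin{lemma}\label{weak}
Let $\Delta=\emptyset$ and suppose that $Y$ is not Fano. Up to a flop, one of the following holds:
\begin{enumerate}[$(a)$]
\item there is $\xi\colon Y\to T$ with $\rho_T=2$ and $A\cdot\ph>0$;
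\item $\rho_Y=2$, and both $Y$ and its flop have a ray of type $C_2$, $D_2$ or $D_3$;
\item some curve of degree $2$ meets two flopping curves.
\end{enumerate}
In cases $(b)$ and $(c)$, $A$ is proportional to $-K_Y$.
\end{lemma}
\begin{proof}
The proportionality holds as soon as the flopping curves span a hyperplane. Apply Lemma \ref{mmp} to $A$. If $\rho_Y=2$ we have $(b)$, unless $m=1$ for $Y$ or for its flop. If $\rho_Y\geq3$ and the ray has type $C_2$, we have $(a)$, or $(c)$ by Lemma \ref{large}. So we may assume that $m\geq1$ and that one of the following holds.

\emph{$Y_0=\pr^3$.} If $m\geq3$, the lines $\overline{p_ip_j}$ and a line in the plane over $p_1$ give $(c)$. If $m=2$, the flop of $Y$ is as in $(a)$.

\emph{$Y_0$ is a quadric.} Lines through $p_j$ acquire degree $1$, so $A_0\in|\ol(k)|$ has multiplicity $\geq k$ at $p_j$. As $Y$ is not Fano, $m\geq3$. The conic through three of the points gives a flopping curve on which $A$ is negative, which is absurd.

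\emph{$Y_0$ has index $2$, or the ray has type $D_2$.} The lines through $p_j$ (in the fiber, for $D_2$) give flopping curves. So they have trivial normal bundle and count with multiplicity one, and there are at least two of them. This gives $(c)$ for index $2$. For $D_2$, $Y_0$ has no rational curve of degree $1$, since such curves would sweep out a horizontal surface meeting these lines. By \cite{MM2} $Y_0$ is then not Fano. It therefore contains a flopping curve, and $(c)$ holds.

\emph{The ray has type $D_3$.} The lines through the $p_j$ in the fibers acquire degree $1$, so $A$ is trivial on them. Contracting them exhibits $Y$ as the blow-up of another $\pr^2$-bundle along $m$ lines in distinct fibers, and $A$ as a pullback. This $\pr^2$-bundle contains the flopping curves, away from the $m$ lines. So it is the small resolution of the nodal quadric, and $A$ is a multiple of the hyperplane class. If $m\geq2$, a general line of the quadric meeting two centers contradicts Lemma \ref{curves}$(c)$. If $m=1$, the flopping curve gives a section of $Y_0\to\pr^1$ with trivial normal bundle. Then $Y_0=\pr^1\times\pr^2$, and the flop of $Y$ is as in $(a)$.
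\end{proof}

The first part of the next lemma is a variant of \cite[Lemma 2.5]{CRS}. The second part uses Bogomolov instability in the manner of Reider.

\begin{lemma}\label{multi}
Let $\pi\colon\pr(V)\to Z$ be a $\pr^1$-bundle over a simply connected projective manifold of dimension $\geq2$. Let $D$ be a prime divisor, finite of degree $d\geq2$ over $Z$. Let $w$ be a $\mathbb Q$-divisor of relative degree $1$ with $w_{|D}\equiv0$, and write $-K_\pi\equiv2w+\beta$ with $\beta$ a class on $Z$.

Then $D\equiv d(w+\beta)$, and $d(d-1)\beta\not\equiv0$ is the class of the branch divisor of $D\to Z$. At most one prime divisor is disjoint from $D$; it is a section, with class $w$ and normal bundle $-\beta$. It exists if $\beta$ is nef and $\beta^2\not\equiv0$.
\end{lemma}
\begin{proof}
From $\pi_*(K_\pi^2)=0$ we get $\pi_*(w^2)=-\beta$. Then $w\cdot D\equiv0$ gives the class of $D$, and the branch divisor is $\pi_*((K_\pi+D)D)$.

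A divisor disjoint from $D$ is numerically a multiple of $w$. Over a general complete intersection curve it has negative square, so it is the negative section. It contains no fiber of $\pi$, hence it is a section.

Let $\beta$ be nef with $\beta^2\not\equiv0$. We take intersection numbers on a general complete intersection surface. We have $c_1(V)^2-4c_2(V)=\beta^2>0$. By \cite{bog}, a destabilizing subsheaf gives a prime divisor $G\equiv w+\theta$ such that $\beta-2\theta$ is in the positive cone and $(\beta-2\theta)^2\geq\beta^2$. The class $d\theta=\pi_*(G\cdot D)$ is effective. Thus
$$0\leq\theta\beta<\beta^2/2,\qquad\theta\beta\leq\theta^2.$$
The Hodge index theorem gives $(\theta\beta)\beta^2\leq(\theta\beta)^2$, so $\theta\beta=0$, and then $\theta\equiv0$. Hence $G\cap D=\emptyset$.
\end{proof}

If a section is disjoint from a multisection, the fiberwise barycenter of the multisection is a second section disjoint from the first, so the $\pr^1$-bundle is decomposable.

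\subsection{Proof of Theorem \ref{main}}
We show here that every Fano $4$-fold $X$ with $\delta_X=2$ is in the list. The converse and the count are in \S\ref{explicit}.

\begin{step}\label{sDelta}
Either $X$ is as in Example \ref{eS}$(b)$--$(d)$, or it has a model with $\Delta=\emptyset$.
\end{step}
\begin{proof}
Let $\Delta\neq\emptyset$. Then $\delta(A)=1$, so in Lemma \ref{mmp} $Y_0$ is a $\pr^1$-bundle, finite on $A_0$ and on $\Delta$. The fiber through a point $p_j$ would give a curve of degree $0$ meeting $\Delta$, against Lemma \ref{curves}. So $m=0$, and we have $\xi\colon Y\to T$.

If a component of $\Delta$ were a section disjoint from the other components, its double cover would be \'etale, hence trivial, against $\rho_P-\rho_Y=1$. Lemma \ref{multi} then shows that $A$ is a section, with normal bundle $-N$ say, and that $\Delta\sim d(A+N)$ with $d\geq2$ and $N\neq0$. The discriminant of $\Delta\to T$ has class $d(d-1)N$.

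The class $-K_T-N=-K_{Y|A}$ is ample. A flopping curve would be trivial on $A$, $\Delta$ and $K_Y$, hence on $N$ and $K_T$, which is impossible. Curves in $\Delta$ with non-positive degree are excluded by \cite[Prop.~4.3 and its Corollary]{wis}; the argument given there concerns only the part of $X'$ over such a curve, where $-K_{X'}$ is ample. So $Y$ is Fano, that is, $-K_T\pm N$ are ample. Thus $T$ is del Pezzo, and $N$ is nef and trivial on $(-1)$-curves. So $T$ is $\pr^2$, $\F_0$ or $\F_1$.

The fibration $\sigma=\xi\circ f$ has integral fibers. A general fiber $X_t$ is a del Pezzo surface of degree $7-d$, and its monodromy invariant classes are spanned by $K,e,\hat e$. The curves in any fiber span $\ker\sigma_*$. So the contraction of a ray of $\NE(\sigma)$ has fibers of dimension $\leq1$. By \cite[Th.~1.2]{wis} it is a conic bundle or a smooth blow-up, and the center of the blow-up is finite over $T$. In particular $\NE(\sigma)$ is generated by curves in $X_t$, and every orbit of disjoint $(-1)$-curves is contracted by such a blow-up.

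An invariant $(-1)$-curve $e'$ thus sweeps out a $\pr^1$-bundle $E'$ over $T$. Suppose that $k=e'\cdot(e+\hat e)\geq2$, so that $E'\to Y$ is finite of degree $k$. Take a general line or ruling $C\subset T$ with $N\cdot C>0$. Over $C$, the pullback of the negative section $A$ is supported on negative curves. So it equals $ks$, with $s$ the negative section and $ks^2=-N\cdot C$. Since $-K_T-N$ is ample, we conclude:
\begin{equation}\label{tangent}
k=2,\quad T=\pr^2,\quad N=2h,\quad(E+\wi E)_{|E'}=2s,
\end{equation}
where now $s$ is a section of $E'\to T$ with normal bundle $-h$.

\emph{Case $d=6$.} The curve $e'=-2K-e$ has $k=4$, a contradiction.

\emph{Case $d=5$.} For $e'=-K-e$ we have $E'\cap\wi E=\emptyset$, so $E$ and $E'$ are tangent along $s$. Then $s\subset E$ has normal bundle $-h$ and avoids $\Sigma$, whence $\nu=h$. Likewise $\hat\nu=h$, against $\nu+\hat\nu=-N$.

\emph{Case $d=4$.} For $e'=-K-e-\hat e$, \eqref{tangent} shows that $E,\wi E,E'$ meet pairwise transversally along $\Sigma$. So $\Sigma$ has normal bundle $\ol(-1)^{\oplus2}$ in $X'$. The divisor $W=E+\wi E+E'$ is relatively anticanonical, and embeds the fibers as cubic surfaces. Restriction to $W$ and to $\Sigma$ filters $\sigma_*\ol(W)$ with quotients $\ol$, $\ol(-2)^{\oplus2}$, $\ol(-3)$. On $\pr^2$ this filtration splits. The three lines are defined by a cubic form with constant coefficients in the two middle coordinates. This is Example \ref{eS}$(d)$.

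\emph{Case $d=3$.} The class $-K-e-\hat e$ defines a second conic bundle over $T$, of relative Picard number $2$, with $E$ as a section. The section singles out a component of each singular fiber, so this is a model with $\Delta=\emptyset$.

\emph{Case $d=2$.} The class $-K-e-\hat e$ maps $X_t$ to $\pr^2$, contracting two curves meeting $e$ and two meeting $\hat e$. Each pair is an orbit. So $X'$ is the blow-up of a $\pr^2$-bundle $Z$ along disjoint smooth irreducible double covers $S_1,S_2$ of $T$. They lie in the images of $E$ and $\wi E$, and avoid $\Sigma$. Now $\Sigma$ and the two barycenters split $Z$ as $\pr(\ol\oplus N_1\oplus N_2)$, where $N_1+N_2=N$ and $S_i$ is branched along a smooth non-zero member of $|2N_i|$. The conditions on $N$ leave only Example \ref{eS}$(b)$ and $(c)$.

In the three examples $X'$ is Fano (\S\ref{fano}), so $X=X'$.
\end{proof}

From now on $\Delta=\emptyset$. We call a model \emph{split} if it has disjoint sections meeting $e$ and $\hat e$ respectively, as in Construction A. We call it \emph{diagonal} if it is as in Construction D. We say that $X$ is \emph{explicit} if it has a split or diagonal model, or is as in Example \ref{eS}$(a)$ or $(e)$. We first show that $X$ is always explicit.

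This holds for $X=\pr^1\times Z$ with $\rho_Z=4$. Indeed by \cite{MM} and \cite[\S6]{pas}, $Z$ is given by Construction A, or is in family 4-1, or is in one of the families 4-6, 4-3, 4-13. The last three are the blow-ups of $(\pr^1)^3$ along a curve of degree $(1,1,a)$, $a=1,2,3$, and their products with $\pr^1$ are in Table \ref{tD}.

Suppose that $\xi\colon Y\to T$ is finite of degree $d$ on $A$. Since $-K_{X'}$ is ample over $T$, the morphism $P\to T$ is an $\F_0$-bundle or an $\F_1$-bundle. So is $\wi P\to T$, and the two types agree exactly when $d$ is even.
\begin{enumerate}[--]
\item For type $\F_0$ we have $P=Y\times_TY'$ for a $\pr^1$-bundle $Y'\to T$. The fibers of $P\to Y'$ meet $S$ in length $\leq1$. So $S$ embeds in $Y'$, and $X'\to Y'$ is another model.
\item For type $\F_1$ the negative sections avoid $S$. They form a section $G_0$ of $f$, which is covered by curves of degree $1$ and so avoids the exceptional lines.
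\end{enumerate}

\begin{step}\label{sOne}
If $A$ is a section of some $\xi$, then $X$ has a split model, or is in Table \ref{tD}, or is as in Example \ref{eS}$(e)$.
\end{step}
\begin{proof}
Choosing the factorization of type $\F_0$, $X'$ is the blow-up of $Y_1\times_TY_2$ along a section $(A_1,A_2)$, and both projections are models. Let $N_i$ be the normal bundle of $A_i\subset Y_i$. If some $Y_i$ has a section disjoint from $A_i$, the other projection is split. So we may assume that $H^1(T,-N_i)\neq0$ for $i=1,2$. In particular $T\neq\pr^2$.

On a $(-1)$-curve, $N_i$ has degree $0$ (even case) or $1$ (odd case). If $\rho_T\geq3$, then $N_i$ is nef, so it must be $k\geq2$ times a conic class. This is excluded by a $(-1)$-curve meeting the conic. If $T=\F_1$, then $N_i$ or $-K_T-N_i$ is nef and big, and $H^1(T,-N_i)=0$.

Hence $T=\F_0$. As $-K_T+N_i$ is ample, $N_i$ has degree $\geq2$ on one ruling $C_i$, and degree $0$ or $-1$ on the other. By Lemma \ref{curves}$(c)$, $Y_i$ is $\F_0$ over a general $C_i$, so $N_i\cdot C_i$ is even.

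Suppose that the second degree of $N_1$ is $-1$, so that $A_1$ is swept out by the negative sections over the second ruling. If $Y_1$ were $\F_0$ over every $C_1$, it would be a pullback from $\pr^1$ together with $A_1$, against $N_1\cdot C_1\geq2$. So there is a flopping curve over some $C_1$, and $Y_2$ is $\F_1$ over this $C_1$. Then $N_2\cdot C_1$ is odd, hence equal to $-1$. The exceptional line then lies in the transform of $Y_1\times_TA_2$. This divisor is covered by curves of degree $1$, a contradiction.

Therefore both extension classes come from $\pr^1$. So $Y_i=\pr^1\times T$, and $A_i$ is the graph of a non-constant function $g_i$ of one coordinate of $T$. If the coordinate is the same for $i=1,2$, then $X=X'=\pr^1\times Z$. Otherwise, a horizontal ruling over $C_i$ meeting the center has degree $2-\deg g_i$ in $X'$. So both $g_i$ are isomorphisms, which is the case $Y=\pr^1\times\F_0$, $A\sim u+v$ of Table \ref{tD}.
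\end{proof}

Fix a prime divisor $D\subset X$ with $\delta(D)=2$. Its transform $D'$ is of one of the following types, and the type does not change under flops of $Y$.
\begin{enumerate}[(i)]
\item $f(D')=Y$. Then $f_*$ is injective on $\N(D',X')$, so $D'$ is finite over $Y$.
\item $D'$ is $E$ or $\wi E$. Then $\delta(D')\leq\delta(A)+1$, so $\delta(A)=1$.
\item $D'=f^{-1}(B)$ with $B\cap A=\emptyset$. Then $\delta(A)=1$.
\item $D'=f^{-1}(B)$, where $B\neq A$ meets $A$. Then $\delta(B)=\delta(D')\geq2$.
\end{enumerate}

\begin{step}\label{sVert}
In type {\rm(iv)}, $X$ is explicit.
\end{step}
\begin{proof}
In case $(a)$ of Lemma \ref{weak}, every prime divisor of $Y$ has $\delta\leq1$. In cases $(b)$ and $(c)$ there is no rational curve of degree $1$. After a flop $B$ is non-positive on the flopping curves, and Lemma \ref{mmp} gives $\delta(B)\leq1$. So $Y$ is Fano.

If $\rho_Y\geq4$, then $Y$ has no ray of type $E_2$ \cite{MM2}. We conclude by Lemmas \ref{mmp} and \ref{large} and Step \ref{sOne}.

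If $\rho_Y=3$, then $\dim\N(B,Y)=1$. By \cite[Th.~3.8]{CD}, $Y$ is given by Construction A over $\pr^2$. The components of the singular fibers of $Y\to\pr^2$ have degree $1$, so $A$ is the preimage of a plane curve. None of these components is special, by Lemma \ref{curves}$(a)$ and $(d)$.

Over such a component $c$, $P$ is $\F_0$. For $c\not\subset A$ this is Lemma \ref{curves}$(d)$. For $c\subset A$, Lemma \ref{curves}$(b)$ gives $\nu\cdot c=\hat\nu\cdot c=0$, so $S$ is a section of square $0$. The same then holds over the smooth fibers contained in $A$. Over the other smooth fibers $P$ is $\F_n$ with $n$ even, and $n=0$ by \eqref{deg}.

Thus $P$ and $S$ are pulled back from $\pr^2$, and $X'=Y\times_{\pr^2}Y'$. The projection to $Y'$ is a split model.
\end{proof}

A section of $f$ is \emph{good} if its transform in $X$ has $\delta=2$. By (i), a good section remains a section after flops of $Y$.

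\begin{step}\label{sFinite}
If $\delta(A)=1$, then $X$ is explicit or has a model with a good section.
\end{step}
\begin{proof}
We can assume that $\xi$ is finite of degree $d$ on $A$. Since $G_0$ is good, we can also assume that $P$ and $\wi P$ have type $\F_0$, so that $d$ is even.

In type (i), say $D'\cdot e>0$. Then $\N(E,X')=\mathbb R[e]+\N(D'\cap E,X')$ has codimension $2$, so we may replace $D'$ by $E$. We are left with $D'=E$ and with type (iii). Write $P=Y\times_TY'$, and let $A'\subset Y'$ be the image of $S$.

Take type (iii) with $d=2$. By Lemma \ref{multi}, $B$ is a section of $\xi$. The second factorization of the model $X'\to Y'$ is a blow-up of some $Y'\times_TY''$. It sends the fibers of $f$ to curves of bidegree $(1,1)$ through the center. Those over $B$ are irreducible, so they form the graph of an isomorphism $Y'\cong Y''$ containing the center. This model is diagonal.

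In the remaining cases $\delta(A')=1$. For $D'=E$ this holds because $\dim\N(S,P)=\rho_T$. For $d\geq3$, the ramification class of $A\to T$ is numerically a pullback from $T$. Modulo pullbacks it equals $(1-d/2)K_{Y'/T|A'}$, which gives the claim.

Apply Lemma \ref{multi} to $A$ and to $A'$. They have the same branch divisor, hence the same class $\beta=:N$. The divisor $A$ is nef: otherwise it would be covered by $A$-negative curves, while $A_{|A}\equiv dN$ is $\mathbb Q$-effective. So $N$ is nef. If $N^2>0$, then $Y$ and $Y'$ have sections disjoint from $A$ and $A'$.

Let $N^2=0$. Since $-K_Y\equiv\frac2dA-K_T-N$, the class $N$ has degree $0$ on even $(-1)$-curves and $1$ on odd ones. By Lemma \ref{large} we get $\rho_T=2$, and $N$ is a multiple of a ruling of $T\to\pr^1$. The same formula shows that no flopping curve lies over this ruling. Over a general member of it, $A$ consists of disjoint sections of square $0$. So $Y$ and $A$ are pulled back from $\pr^1$, and likewise $Y'$ and $S$. If $T=\F_0$, then $X=X'=\pr^1\times Z$. If $T=\F_1$, then $\ep$ is odd and $Y\cong Y'\cong\F_1\times_{\pr^1}\F_1$. The negative section of the second factor gives sections disjoint from $A$ and $A'$.

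Finally, given these two sections, take the barycenters of $A$ and $A'$ as origins. The fiber coordinates of $Y$ and $Y'$ become traceless elements $x,x'\in H^0(S,N)$. Since $\xi_*\ol_A=\bigoplus_{i<d}\ol_T(-iN)$, we have $H^0(S,N)=H^0(T,N)\oplus\C x$. So $x'$ is a non-zero multiple of $x$, and the model is diagonal.
\end{proof}

\begin{step}\label{sZero}
If $\delta(A)=0$, then $X$ is explicit or has a model with a good section.
\end{step}
\begin{proof}
We can assume type (i). Set $p=D'\cdot e$ and $q=D'\cdot\hat e$, with $p>0$ by symmetry. If $d=p+q$ is $1$, then $D'$ is a good section. Let $d\geq2$.

The classes trivial on $D'$ form a plane dual to $\ker f_*$. So Lemma \ref{multi} applies to the images of $D'$ in $P$ and $\wi P$, and gives non-zero $\mathbb Q$-effective classes $\beta,\hat\beta$ with
$$-K_{X'/Y}\equiv2w+\beta-E\equiv2\hat w+\hat\beta-\wi E.$$
Intersecting with $D'$ and pushing forward, we get $\beta-\hat\beta\equiv\frac{p-q}dA$. The image of $D'$ contains $S$, so $\hat\nu\equiv\beta_{|A}$. If $q>0$, then also $\nu\equiv\hat\beta_{|A}$, and $\delta(A)=0$ gives $\beta\equiv\frac pdA$. If $q=0$, then $\beta\equiv\hat\beta+A$ and $\nu\equiv-\hat\beta_{|A}$.

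We claim that, after a flop, $\beta$ or $\hat\beta$ is nef with non-zero square.

Suppose that $A$ is not nef. Then it is the locus of an extremal ray. As $\delta(A)=0$, we have $\rho_Y=2$ and the ray has type $E_1$, with fiber $c$. By Lemma \ref{curves}$(b)$, $\{\nu\cdot c,\hat\nu\cdot c\}=\{0,-1\}$. Hence $q=0$, and one of $\beta,\hat\beta$ vanishes on $c$. That class is nef and big.

Suppose that $A$ is nef. We have $A^2\not\equiv0$ because $\delta(A)=0$, so the claim holds if $q>0$. If $q=0$, flop so that $\hat\beta$ is non-negative on the flopping curves. A $\hat\beta$-negative ray is then divisorial, with locus different from $A$. Let $C$ be a general minimal curve of it. Over $C$, the image of $D'$ in $\wi P$ is supported on a section of square $\hat\beta\cdot C$, so $-K_Y\cdot C+\hat\beta\cdot C\geq1$. Thus the ray has type $E_2$ and $\hat\beta\cdot C=-1$. Its plane meets $A$, so $\beta\cdot C\geq0$. Hence $\beta=\hat\beta+A$ is nef, and $\beta^2\geq\beta A\geq A^2>0$ on a general ample surface. This proves the claim.

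Lemma \ref{multi} now gives a section of $P$, or (with $q=0$) of $\wi P$, disjoint from the image of $D'$. In the first case it avoids $S$. In the second it contains $\wi S$, because its restriction to $\wi S$ has the non-effective class $-\hat\beta_{|A}$. So its transform $G$ is a section of $f$, disjoint from $D'$.

For an exceptional line $\ell$, the divisors $G$ and $D'$ cut disjoint curves on the ruled surface over $f(\ell)$. One of these is supported on the negative section $\ell$. Thus $G$ contains or avoids $\ell$, and $G$ is good.
\end{proof}

\begin{step}\label{sSection}
If $f$ has a good section $G$, then $X$ is explicit.
\end{step}
\begin{proof}
Say $G\cdot e=1$. The image $G_P\subset P$ contains $S$. Let $L$ be its normal bundle, so that $\hat\nu=L_{|A}$ and $-K_{X'|G}=-K_Y+L-A$. The section $G_P$ is given by an extension
\begin{equation}\label{ext}
0\to\ol_Y\to V\to L\to0.
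\end{equation}
If it splits, the model is split. So assume that it does not, and (by Step \ref{sOne}) that on no flop is $A$ a section of a $\pr^1$-bundle. Then $H^1(Y,-L)\neq0$ on every flop, and $-K_Y-L$ is not ample, by Kodaira vanishing.

\smallskip
\emph{We show that on some flop there is $\xi\colon Y\to T$ with $L\cdot\ph\geq2$.}

The degree of $L$ on a flopping curve is odd, and after a flop it is always negative. So there is a $K$-negative ray $R$ whose general minimal curve $C$ has $L\cdot C\geq-K_Y\cdot C$. Then \eqref{ext} does not split on $C$, since a splitting would give a curve of degree $-K_Y\cdot C-L\cdot C\leq0$ in $X'$.

We have $\rho_Y\geq2$ because $H^1(Y,-L)\neq0$. If a general non-trivial fiber $F$ of the contraction of $R$ were a surface, then $L_{|F}$ would be ample and \eqref{ext} would split on $F$. So $R$ has type $C_2$, $C_1$ or $E_1$. Type $C_2$ gives the claim. In the other two types $A\cdot R\leq0$, and by Lemma \ref{curves}$(b)$ $A$ contains no curve of degree $1$ in $R$.

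In type $C_1$, $A$ then contains a smooth fiber, on which $L$ has degree $\leq2$. But by Lemma \ref{curves}$(d)$, $L$ has even positive degree on both components of a general singular fiber. This is a contradiction.

In type $E_1$, $A$ avoids the locus of $R$, so $\delta(A)=1$. After a flop, some $\xi$ is finite of degree $d\geq2$ on $A$. Positivity on $G$ gives $L\cdot\ph\geq d-1$. The value $L\cdot\ph=1$ would give $H^1(Y,-L)=0$. The claim follows.

\smallskip
Set $l=L\cdot\ph$. Suppose that $A$ contains a fiber $\ph$. Then $l=2$ by Lemma \ref{curves}$(b)$, and $P$ is $\F_0$ over such fibers, since the ample bundle in that proof is $\ol(1)^{\oplus2}$. Over the other fibers $P$ is $\F_0$ by parity and \eqref{deg}. So $P=Y\times_TY'$, and $G_P$ is the graph of an isomorphism. The model is diagonal.

Now let $\xi$ be finite of degree $d\geq2$ on $A$.

\emph{Type $\F_0$.} Here $G_P$ is the graph of a $T$-morphism $g\colon Y\to Y'$ of degree $k=l/2$, which embeds $A$. Write $A\equiv-\frac d2K_{Y/T}+\theta$. The branch divisor of $A\to T$ has class $2(d-1)\theta\not\equiv0$, so also $g(A)\equiv-\frac d2K_{Y'/T}+\theta$. The squares of both relative canonical classes push forward to zero on $T$, so $g^*K_{Y'/T}\equiv kK_{Y/T}$. Hence $g_*A\equiv-\frac d2K_{Y'/T}+k\theta$. Thus $k=1$, and the model is diagonal.

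\emph{Type $\F_1$.} Here $l=2k+1$ with $k\geq1$. The intersection $G_P\cap G_0$ is a divisor of relative degree $k$ in $Y$, disjoint from $A$. By Lemma \ref{multi} it is $kB$, for a section $B$ with normal bundle $-N$, and $A\sim d(B+N)$. As in Step \ref{sFinite}, $N$ is nef and non-zero.

Let $-L_0$ be the normal bundle of $G_0$. Restricting $G_P-G_0$ to both sections gives $L=L_0+2kB$. The two sections coincide over $B$, so $L_{|B}=-L_{0|B}$. Hence $L_{0|B}=kN$. Since $-K_{X'}$ is ample on $G_0$, the class $-K_T-(k+1)N$ is ample. This forces $T=\pr^2$, $N=h$ and $k=1$. Thus $Y=\Bl_q\pr^3$, $L=2H+B$, and $d\leq l+1=4$.

For the good section $G_0$, the role of $l$ is played by $d-1$. If $d=2$, its extension splits. If $d=3$, it falls under type $\F_0$. If $d=4$, note that a general member of $|L|$ is reduced with two connected components, so $h^1(Y,-L)=1$. Then \eqref{ext} is the extension of Example \ref{eS}$(a)$.
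\end{proof}

So $X$ is explicit, and it remains to list the diagonal and the split models.

\begin{step}\label{sDiag}
If $X$ has a diagonal model, then it has a split model, or is in Table \ref{tD}, or is as in Example \ref{eS}$(e)$.
\end{step}
\begin{proof}
By Step \ref{sOne} we may assume that $A$ is not a section of $\xi$. On the transform of the diagonal, $-K_{X'}$ restricts to $M=-2K_Y+K_T-A$. Over a flopping curve $\Gamma$ the diagonal has square $K_T\cdot\Gamma<0$, so $-K_T\cdot\Gamma=1$.

Let $C\subset T$ be a general ruling, or the pullback of a general line under a birational morphism $T\to\pr^2$. Let $s$ be a general minimal section of $\xi^{-1}(C)\cong\F_n$. Then $s\not\subset A$. Otherwise $n>0$, and $A$ is birational to $T$, so it contains a fiber $\ph$. The curve $s$ would degenerate in $A$ to a cycle containing $\ph$ and another curve, whereas it has degree $\leq2$. Therefore
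$$1\leq M\cdot s=-K_T\cdot C-2n-A\cdot s,\qquad A\cdot s\geq0.$$
So $n=0$ for rulings. For lines $n\leq1$, and $A\cdot s=0$ if $n=1$. By Lemma \ref{large} this excludes $\rho_T\geq3$: in its second case $n$ is odd for lines, and $A\cdot s>0$.

If $\rho_T=2$, then $Y$ is $\F_0$ over every curve in every ruling. So $Y$ is $\pr^1\times T$ or $\F_1\times_{\pr^1}\F_1$. If $T=\pr^2$, then $Y$ is Fano. A general curve $c$ of degree $1$ in a ray would have $1\leq M\cdot c\leq-1-A\cdot c$. Then $Y$ would be 2-36 and $A$ its negative section. So both rays have length $\geq2$, and $Y$ is $\pr^1\times\pr^2$, $\Bl_q\pr^3$ or the flag variety.

When $Y$ is Fano, $M$ is positive on every ray, hence ample. We list the prime divisors $A$ with $M$ ample, other than sections, in the notation of Table \ref{tD}.

For $\Bl_q\pr^3$ we have $M=4H+h-A$, so $A\sim2H$ or $3H$. For the flag variety we have $M=h+4h'-A$, so $A\sim ah'$ with $a\leq3$. For $\pr^1\times T$ we get $A\sim aF+C$, with $0\leq a\leq3$, $C\neq0$ effective and $-K_T-C$ ample. All of these are in Table \ref{tD}, except those with $a=0$ and $(T,C)$ equal to $(\F_1,h)$, $(\F_1,\ep)$ or $(\F_0,u)$. In these three cases $C$ is one of two disjoint sections of $T\to\pr^1$, and $X\to(\pr^1)^3$ is a split model.

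For $Y=\F_1\times_{\pr^1}\F_1$ we have $n=1$ for lines. From $A\cdot s=A\cdot\Gamma=0$ we get $A\sim aB$, with $B$ the pullback of $h$ from the second factor. A line in $\xi^{-1}(\ep)\cong\F_1$ has $M$-degree $3-a$, so $a=2$.
\end{proof}

\begin{step}\label{sSplit}
If $X$ has a split model, then it is Casagrande--Druel or in Table \ref{tA}.
\end{step}
\begin{proof}
The group $\C^*$ acts along the fibers of $f$, with fixed locus $G_1\sqcup G_2\sqcup\Sigma$. An exceptional line is invariant and not in a fiber, so it lies in some $G_i$. Its normal bundle in $G_i$ has degree $\leq-2$, so its image is a flopping curve. If $Y$ is Fano, then $X=X'$ is Casagrande--Druel.

Assume that $Y$ is not Fano. We use the notation of \S\ref{tables}. On a flopping curve $\Gamma$ we have $L_1\cdot\Gamma=-L_2\cdot\Gamma=\pm1$. Applying \eqref{deg} in $G_i$, every other curve $C\subset Y$ satisfies
\begin{equation}\label{star}
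(-K_Y-L_i)\cdot C\geq1+n_i(C),
\end{equation}
where $n_i(C)$ counts the intersections of $C$ with the $\Gamma$ having $L_i\cdot\Gamma=1$.

Let $C$ have degree $2$, with $A\cdot C>0$, and meet some $\Gamma$. By \eqref{star} it meets the flopping curves only once, and up to exchanging the indices
\begin{equation}\label{signs}
L_1\cdot C=1,\qquad L_2\cdot C=0,\qquad L_2\cdot\Gamma=1.
\end{equation}
This excludes case $(c)$ of Lemma \ref{weak}.

\smallskip
\emph{Case $(b)$.} If $Y$ or its flop $Y^+$ is a $\pr^2$-bundle, then $Y\cong Y^+\cong U_2$. By \eqref{star}, $-K_Y-L_1=aH+F$ and $-K_Y-L_2=bH+(H-F)$ with $a,b\geq1$. Then $A\sim(5-a-b)H$, and by symmetry $a\leq b$. These are the four data on $U_2$.

Otherwise apply \eqref{signs} to minimal curves in the fibers, on $Y$ and on $Y^+$. We get $-K_Y=2A$. Moreover $L_2$ on $Y$ and $L_1$ on $Y^+$ are the pullbacks of $\ol(1)$ from the bases $\pr^{k_2}$ and $\pr^{k_1}$, where $k_i\in\{1,2\}$. We have $A^2L_i=k_i+1$, so $d:=A^3=k_1+k_2+2$. On $Y$ we have $L_1^3=(A-L_2)^3=d-6$. On $Y^+$ we have $L_1^3=0$, so there are $6-d$ flopping curves.

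Thus $d\in\{4,5\}$, and by symmetry $k_2=1$. The direct image $\mathcal E$ of $\ol(A)$ on $\pr^1$ has rank $4$ and degree $d-2$. Also $h^0(\mathcal E(-1))=h^0(L_1)=d-2$ and $h^0(\mathcal E(-2))=h^0(L_1-L_2)=0$. Hence $\mathcal E=\ol^{\oplus 6-d}\oplus\ol(1)^{\oplus d-2}$, and $Y=U_d$.

\smallskip
\emph{Case $(a)$.} Apply \eqref{signs} to $\ph$. Then $L_2$ comes from $T$ and has degree $1$ on every $\Gamma$, and the curves $\xi(\Gamma)$ are pairwise disjoint. Over a general ruling meeting some $\xi(\Gamma)$, take a minimal section $s$. It has degree $1$, or it has degree $2$ and can be chosen to meet $\Gamma$. By \eqref{star}, the pair $(L_1\cdot s,L_2\cdot s)$ is:
\begin{enumerate}[--]
\item $(0,0)$, $(1,0)$ or $(1,-1)$, if $s$ has degree $2$;
\item $(0,0)$, $(-1,0)$ or $(0,-1)$, if $s$ has degree $1$. In the last two cases $A$ is the surface swept out by $s$.
\end{enumerate}
In particular $L_2$ is non-positive on such a ruling.

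Let $T=\F_1$. If $\ep$ were even, then $\xi(\Gamma)$ would be a multiple of $h$, while $L_2\cdot h\leq0$. So $\ep$ is odd, and no flopping curve lies over a ruling. If $Y$ is $\F_0$ over all rulings, then $Y=Y_u$. If it is $\F_1$ over all of them, the curves $s$ sweep out a section avoiding $\Gamma$. Its normal bundle is $-\ep$, and $Y=Y_{-\ep}$ because $H^1(T,\ep)=0$.

Let $T=\F_0$. The class $L_2$ is positive on some ruling $v$, so every $\xi(\Gamma)$ has class $v$. Over the rulings $u$, $Y$ is then always $\F_1$: otherwise it would be a product with $\pr^1$, and have no flopping curve. The curves $s$ sweep out a section avoiding $\Gamma$, with normal bundle $2u-v$. The extension does not split, since $Y$ is $\F_0$ over a general $v$. So $Y=Y_{2u-v}$.

The degrees on $\ph,\Gamma,s$ determine $L_1$ and $L_2$, so we get nine data. The data $(Y_{-\ep},B-u,u)$ and $(Y_u,B+\ep,-\ep)$ both give the blow-up of $Y_u\times_TY_{-\ep}$ along $B\times_TB$. The flop of $Y_{2u-v}$ is again $Y_{2u-v}$, and it exchanges the cases $(-1,0)$ and $(0,-1)$. The remaining seven data are in Table \ref{tA}.
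\end{proof}

\section{The examples}\label{explicit}
\subsection{Numerical invariants}\label{tables}
We write $F$ for the pullback of a point of $\pr^1$. Let $U_2=\pr_{\pr^1}(\ol\oplus\ol(1)^{\oplus2})$, with tautological class $H$. For $d=4,5$ let $U_d$ be a smooth member of $|2H+(4-d)F|$ in $\pr_{\pr^1}(\ol^{\oplus6-d}\oplus\ol(1)^{\oplus d-2})$, whose $H$-trivial locus consists of $6-d$ curves with normal bundle $\ol(-1)^{\oplus2}$. A general member has this property. In all three cases the nef cone is $\langle H,F\rangle$, and that of the flop is $\langle H,H-F\rangle$.

We denote by $Y_N\to T$ a $\pr^1$-bundle with a section $B$ of normal bundle $N$, in the following three cases. The bundles $Y_u=\F_1\times_{\pr^1}\F_1$ and $Y_{-\ep}$ are decomposable over $\F_1$. Their flops are the blow-up of $\pr^3$ in two points and of $\pr^1\times\pr^2$ in one point. The bundle $Y_{2u-v}$ is the non-split one over $\F_0$. It is unique, as $\operatorname{Aut}(\F_0)$ is transitive on the lines of $H^1(v-2u)\cong\C^2$. It is obtained by blowing up $(\pr^1)^3$ along the diagonal of $\pr^1\times\pr^1\times\{0\}$ and contracting this surface along one ruling. The other ruling gives the flop.

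In the notation of Step \ref{sSplit}, $\NE(Y_N)=\langle\ph,\Gamma,s\rangle$. For the flop the cone is $\langle\ph+\Gamma,-\Gamma,s\rangle$, with $s+\Gamma$ in place of $s$ when $N=u$.

\begin{table}[!htbp]\caption{Construction A with a flip; $A$ avoids the flopping curves}\label{tA}
$$\begin{array}{|c|c|c|c|c|c|}\hline
Y&L_1&L_2&\rho_X&K_X^4&\\ \hline\hline
U_2&2H-F&F-H&4&368&\text{toric}\\
U_2&H-F&F&4&326&\text{toric}\\
U_2&2H-F&F&4&261&\\
U_2&2H-F&H+F&4&196&\\
U_5&H-F&F&4&210&\\
U_4&H-F&F&4&164&\\ \hline
Y_{-\ep}&B+\ep&-\ep&5&332&\text{toric}\\
Y_{-\ep}&B+\ep&u&5&268&\\
Y_u&B+\ep&-\ep&5&321&\text{toric}\\
Y_u&B-u&u&5&305&\text{toric}\\
Y_u&B+\ep&u&5&257&\\
Y_{2u-v}&B-u&u&5&258&\\
Y_{2u-v}&B-u+v&u&5&226&\\ \hline
\end{array}$$
\end{table}

\begin{table}[!htbp]\caption{Construction D; $h,h'$ are the two nef generators of the flag variety}\label{tD}
$$\begin{array}{|c|c|c|c|c|l|}\hline
Y&T&A&a&\rho_X&K_X^4\\ \hline\hline
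\pr^1\times\pr^2&\pr^2&aF+h&0,1,2,3&4&326,\ 293,\ 260,\ 227\\
\pr^1\times\pr^2&\pr^2&aF+2h&0,1,2,3&4&248,\ 230,\ 212,\ 194\\
\text{flag variety}&\pr^2&ah'&1,2,3&4&278,\ 230,\ 192\\
\Bl_q\pr^3&\pr^2&aH&2,3&4&270,\ 215\\ \hline
\pr^1\times\F_1&\F_1&aF+h&1,2,3&5&251,\ 224,\ 197\\
\pr^1\times\F_0&\F_0&aF+u+v&0,1,2,3&5&252,\ 230,\ 208,\ 186\\
\pr^1\times\F_0&\F_0&aF+u&1,2,3&5&272,\ 240,\ 208\\
Y_u&\F_1&aB&2&5&241\\ \hline
\end{array}$$
\end{table}

Suppose that $S$ lies in a section of $P$ with normal bundle $L$, and that there are $r$ exceptional lines. Then
$$K_X^4=\kappa(L)+\kappa(A-L)+r,\qquad\kappa(L):=-4K_Y^3-6K_Y^2L-4K_YL^2-L^3.$$
Here $L=L_1$ in Table \ref{tA} and $L=-K_{Y/T}$ in Table \ref{tD}. For Example \ref{eS}$(a)$--$(e)$, the pair $(\rho_X,K_X^4)$ is respectively
$$(4,160),\quad(4,241),\quad(5,213),\quad(4,105),\quad(5,192).$$

Among these $42$ families, $(\rho_X,K_X^4)$ repeats only for $(4,326)$, $(4,230)$ and $(5,208)$. In these three pairs, $h^{2,2}(X)=2\rho_Y+h^{1,1}(A)+r$ takes the values $7,6$; $9,6$; and $12,8$. So the $42$ families are distinct. Each has an irreducible parameter space.

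\subsection{The Fano property}\label{fano}
The following criterion extends one of \cite{pas}.

\begin{lemma}\label{crit}
Let $G$ be a smooth prime divisor in a smooth projective $4$-fold $X'$, with $\Lambda=-K_{X'}-G$ nef and big. Let $\ell_1,\dots,\ell_r\subset G$, $r\geq0$, be disjoint, numerically equivalent exceptional lines with $G\cdot\ell_j=-1$. Assume that $G$ is positive on every other $\Lambda$-trivial curve, and that such curves avoid the $\ell_j$. Assume also that $-K_{X'|G}$ becomes ample on the flop of $G$ along the $\ell_j$. Then $X'$ is an SQM of a Fano $4$-fold $X$, with exceptional lines $\ell_j$.
\end{lemma}
\begin{proof}
The pair $(X',G)$ is plt, so $X'$ is of Fano type and a Mori dream space. The class $-K_{X'}=G+\Lambda$ is positive on all curves but the $\ell_j$. So these span an extremal ray, if $r>0$; let $X$ be its flip. On $X$ the class $\Lambda$ is still nef, and $G$ has been flopped. Thus $-K_X$ is positive on every curve, hence ample.
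\end{proof}

In Table \ref{tA} take $G=G_2$ and $\Lambda=G_1-f^*K_Y$. By the cones in \S\ref{tables}, $-K_Y-L_1$ is ample on $Y$, and $-K_Y-L_2$ is ample on the flop. So $\Lambda$ is nef and big. It vanishes only on the exceptional lines, and on the components of singular fibers which meet $G_2$.

In Table \ref{tD} let $G$ be the transform of the diagonal. Then $2\Lambda$ is the sum of the two pullbacks of $-K_Y$. The class $M$ of Step \ref{sDiag} is ample on $Y$, or on its flop in the last row.

In Example \ref{eS}$(a)$ let $G$ be the transform of the given section. Then $-K_{X|G}=H+h$ is ample, and $\Lambda$ comes from the tautological class of $\ol(H+3h)\oplus\ol(2h)$. It vanishes only on the curves $e$ and on the fibers of $G_0\to\pr^2$, where $G$ is positive.

In all these cases Lemma \ref{crit} applies, and the transform of $G$ has $\delta=2$.

In Example \ref{eS}$(b)$ and $(c)$, let $F_1,F_2$ be the exceptional divisors. The center is cut out by $z^2-a_1x_1^2-a_2x_2^2$ and $x_1x_2H^0(T,N_1+N_2)$, so $2\eta-F_1-F_2$ is nef. The class $\eta-K_T-N_1-N_2$ is ample on $Z$. The sum of the two is $-K_X$, which is therefore ample. The transform of $\{x_1=0\}$ has Picard number $\rho_X-2$.

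In Example \ref{eS}$(d)$, $-K_X=\eta+h$ is ample. Take coordinates $z\in H^0(\eta)$, $x,y\in H^0(\eta-h)$ and $w\in H^0(\eta-3h)$. A general equation is $xy(x+y)+w(z^2+\cdots)=0$. It is smooth along the base locus $x=y=w=0$, hence smooth. The divisor $w=0$ consists of three $\pr^1$-bundles over $\pr^2$. Its complement is a quasi-smooth sextic in $\pr(1,1,1,2,2,3)$ minus a curve, and has class group $\mathbb Z$. So $\rho_X=4$ and $\delta_X\geq2$.

In Example \ref{eS}$(e)$, $Z$ contains a ruled surface of Picard number $2$, so $\delta_X\geq2$.

Finally, $\delta_X\geq3$ and $\rho_X\leq5$ would force $\rho_X=5$ and $K_X^4\in\{364,354,334,324,253,250\}$, by \cite{codim,CR}. So all $42$ families have $\delta_X=2$.

\subsection{Casagrande--Druel $4$-folds}\label{count}
Here $\delta(G_i)=2$. If $\rho_Y\geq4$, then as in Step \ref{sVert} we have $Y=\pr^1\times T$ and $A=\{pt\}\times T$. Both $L_i$ are trivial on $\{pt\}\times T$, so $X=\Bl_2\pr^2\times T$. This has $\delta_X=2$ only for $T=\Bl_2\pr^2$.

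If $\rho_Y\leq3$, then $\delta_X=2$. Indeed a prime divisor of type (i)--(iv) has $\delta$ at most $2$, $\delta(A)+1$, $\delta(B)+1$, $\delta(B)$ respectively. In type (iii), $B$ is finite over the base of some $\xi$, so $\delta(B)=1$.

We count the data $(Y,\{L_1,L_2\})$. For $\rho_Y=1$ there are $28$ \cite{secci}. For $\rho_Y=2,3$, $Y$ has a ray of length $\geq2$, and these $3$-folds can be read off from \cite{MM,MM2}.

For those in Table \ref{tC}, a divisor is given by its degrees on the minimal curves of the rays, which are arbitrary integers. The class $-K_Y-L_i$ is ample exactly when each degree of $L_i$ is smaller than the length of the ray. The surface $A$ is nef or is the locus of a ray, and it is non-positive on the rays of length $1$. The table lists the resulting classes $A$. It also gives the number of unordered decompositions $A=L_1+L_2$, up to the symmetries of the rays in 2-32, 3-25, 3-27 and 3-31.

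\begin{table}[!htbp]\caption{Casagrande--Druel data with $\rho_Y=2,3$}\label{tC}
\small
$$\begin{array}{|l|c|l|c|}\hline
Y&\text{lengths}&A\neq0&\text{data for each }Y\\ \hline\hline
\text{2-18, 2-24}&2,1&(1,0),(2,0)&2\\
\text{2-25, 2-27, 2-30}&2,1&(1,0),(2,0),(2,-1)&3\\
\text{2-29, 2-31}&2,1&(1,0),(2,0),(1,-1)&4\\
\text{2-36}&2,1&(1,0),(2,0),(1,-2)&5\\
\text{2-33}&3,1&(1,0),\dots,(4,0),(1,-1)&10\\
\text{2-32}&2,2&\text{nef}&9\\
\text{2-35}&2,2&\text{nef},\ (1,-1)&19\\
\text{2-34}&3,2&\text{nef but not }(0,2)&37\\ \hline
\text{3-17, 3-24}&2,1,1&(1,0,0),(2,0,0)&2\\
\text{3-25, 3-30}&2,1,1&(1,0,0),(2,0,0),(1,-1,0)&4\\
\text{3-31}&2,1,1&(1,0,0),(2,0,0),(1,-1,-1)&5\\
\text{3-28}&2,2,1&\text{nef but not }(2,0,0),\ (0,1,-1)&19\\
\text{3-27}&2,2,2&\text{nef but not }(2,0,0)&22\\ \hline
\end{array}$$
\end{table}

There remain 3-14, 3-19 and 3-26. As in Step \ref{sVert}, the $L_i$ come from $\pr^2$, with $\{L_1,L_2\}=\{h,0\}$ or $\{h,h\}$. This gives two data each for 3-19 and 3-26. It gives none for 3-14, which has an $h$-positive ray of length $1$. In all we have $101$ data for $\rho_X=4$ and $62$ for $\rho_X=5$.

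Suppose that $X$ has two structures $f,f'$, with their $\C^*$-actions. The second action descends to $Y$. If it is trivial on $Y$, the two actions are conjugate maximal tori of $\operatorname{Aut}(X/Y)$, and the data agree. Otherwise $G_1'$ and $G_2'$ are $f$-vertical.

If neither has type (iv), then one of them, say $G_1'$, has type (iii). The only invariant prime divisors avoiding $G_1'$ are $G_2'$ and one component of $f'^{-1}(A')$. So $G_2'$ is $E$ or $\wi E$. The action on $Y$ then fixes $A$ and $f(G_1')$, which are thus disjoint sections of some $\xi$. Hence $X$ is as in Step \ref{sOne}, with both $Y_i$ decomposable along $A_i$, and $f,f'$ are the two projections.

Such an $X$ is determined by $T$ and $\{N_1,N_2\}$. The Fano conditions are that $-K_T+N_i$, $-K_T\pm(N_1-N_2)$ and $-K_T-N_1-N_2$ are ample. Up to automorphisms of $T$, the numbers of ordered and unordered pairs are $16$ and $10$ for $\pr^2$, $21$ and $13$ for $\F_0$, and $6$ and $4$ for $\F_1$.

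In the remaining case, by symmetry, both bases are 3-19 or 3-26. The four data give the three fiber products of these $3$-folds over $\pr^2$, with $K_X^4=200,252,310$.

The structure $(f,G_1,G_2)$ persists under small deformations, as $H^1(G_i,-L_i)=0$. So there are $101-6=95$ families with $\rho_X=4$, and $62-10-1=51$ with $\rho_X=5$. As a check, $25$ of the former are toric. This matches the types $H_1,\dots,H_{10},I_1,\dots,I_{15}$ of \cite{bat}, whereas \cite{pas} reports $24$. We have not located the difference for $\rho_X=5$.

\subsection{The remaining families are not Casagrande--Druel}
If $X'\neq X$, then $X$ contains two planes with normal bundle $\ol(-1)^{\oplus2}$ meeting transversally at one point. They are the flip of $\ell$ and the transform of $f^{-1}(f(\ell))\cong\F_1$. In a Casagrande--Druel $4$-fold such a plane is invariant and contains no fiber component, so it lies in $G_1\sqcup G_2\sqcup\Sigma$. Two such planes cannot meet in a single point.

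Suppose now that $X=X'$ is in Table \ref{tD} or in Example \ref{eS}, and carries a $\C^*$-action with two disjoint fixed divisors having $\delta=2$. This is impossible in Example \ref{eS}$(e)$, where $\operatorname{Aut}(Z)$ is finite. In the other cases consider the del Pezzo fibration $X\to T$. Every vertical prime divisor other than $E,\wi E$ has $\delta\leq\rho_T-1\leq1$. So one fixed divisor dominates $T$, the action is trivial on $T$, and both fixed divisors dominate $T$.

In Example \ref{eS}$(a)$--$(d)$ the general fiber has degree $\leq5$, so it has no $\C^*$-action. In Table \ref{tD} the action fixes a curve in the general fiber $\pr^1\times\pr^1$ of $Y\times_TY$, so it moves one factor only. It then gives a non-zero section of $-K_{Y/T}-A$. By inspection this class is never effective.

Each of the $42$ families is stable under small deformations. For those with a flip, the two planes persist, so the deformation is not Casagrande--Druel, and the invariants identify its family. For Example \ref{eS}$(b)$--$(d)$, the condition $\Delta\neq\emptyset$ persists, and we apply Step \ref{sDelta}. Example \ref{eS}$(e)$ remains a product. In the other cases $G$, $\xi$ and the non-splitting of \eqref{ext} persist, and we apply Step \ref{sSection}.

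Since $\delta_X$ is a deformation invariant \cite{verni}, we have found exactly $175+42=217$ deformation families. This completes the proof of Theorem \ref{main}.

\end{document}
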